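\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Monster and homology spheres]{The smallest homology sphere on which the Monster acts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be the Monster simple group. We prove that every action of $\M$ by homeomorphisms on a mod $2$ homology sphere of dimension less than $196882$, or on a mod $2$ acyclic manifold of dimension less than $196883$, is trivial. Both bounds are attained by the smallest non-trivial linear representation. We also show that, on an acyclic manifold of dimension less than $393168$, a non-trivial action has fixed point sets of involutions of the same codimensions as in that representation. In addition, we determine the corresponding minimal dimensions for the sporadic groups $M_{24}$, $Co_2$, $Th$ and $Co_1$.
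\end{abstract}
\maketitle

\section{Introduction}

A basic question about a finite group is how small a sphere it can act on. For orthogonal actions the answer can be read from the character table. Much less is known for non-linear actions, and for actions on manifolds which only have the homology of a sphere. Zimmermann \cite{Zi} compared the two minimal dimensions and showed that they agree for the metacyclic groups $\Z_p\rtimes\Z_q$ and for various simple groups. Guazzi and Zimmermann \cite{GZ} proved that only finitely many simple groups act smoothly and faithfully on homology spheres of a given dimension, and studied the dimensions $3$, $4$ and $5$. For $SL_n(\Z)$ and for automorphism groups of free groups, Bridson and Vogtmann \cite{BV} obtained sharp bounds for arbitrary continuous actions. The general problem is the following.

\begin{problem}[cf.\ \cite{Zi,GZ}]\label{prob}
Let $G$ be a finite simple group. Determine the least dimension of a homology sphere on which $G$ acts non-trivially. Is it attained by a linear action?
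\end{problem}

For the Monster $\M$, the smallest non-trivial real representation $V$ has dimension $196883$ \cite{Gr76,Gr82,Co}. The general topological tools stay far below this number. By a theorem of Dotzel and Hamrick \cite{DH}, the fixed point sets of a $p$-group acting on a mod $p$ homology sphere have the same dimensions as in some linear action. Applied to the extraspecial subgroup $2^{1+24}$, this excludes spheres of dimension less than $4095$. We know of no better bound in the literature. In this article, we solve Problem \ref{prob} for the Monster, with no smoothness assumption on the action.

\begin{main}\label{main1}
\begin{enumerate}[{\rm (1)}]
\item The Monster acts non-trivially by homeomorphisms on some closed $n$-manifold with the mod $2$ homology of $S^n$ if and only if $n\geq 196882$.
\item The Monster acts non-trivially by homeomorphisms on some $n$-manifold without boundary with the mod $2$ homology of a point if and only if $n\geq 196883$.
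\item If $n<393168$ in {\rm (2)}, then the involutions in the classes $2A$ and $2B$ have fixed point sets of codimension $96256$ and $98304$, respectively, as they do in $V$.
\end{enumerate}
\end{main}

In particular, $\M$ is a subgroup of the homeomorphism group of $\R^n$ only when it is a subgroup of $O(n)$. The theorem also holds for cohomology manifolds (see Theorems \ref{thm:inv} and \ref{thm:M}).

Let us describe the proof. Taking a cone reduces (1) to the acyclic case. So let $\M$ act on an acyclic manifold $X$. The centralizer $2^{1+24}.Co_1$ of a $2B$ involution decomposes $V$ as $299+98280+98304$. We first recover the last two summands from the dimensions of fixed point sets in $X$. This count is modelled on the lower bounds for linear representations in \cite{Gr76,GS}. Next, we compare the centralizers of two commuting $2B$ involutions, and obtain a non-trivial action of the Mathieu group $M_{24}$ on an acyclic cohomology manifold of dimension $\dim X-196860$. It remains to show that this dimension is at least $23$.

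Counting dimensions shows only that it is at least $22$, and cannot do better (see Remark \ref{rem:ghost}). To gain the last unit, we pass to a $4$-dimensional fixed point set on which the transpositions of $S_6$ act as reflections, and we use the fact that the wall of a reflection has two connected sides. This yields the first case of our second result. The other three cases need only the counting argument.

\begin{main}\label{main2}
Let $G$ be $M_{24}$, $Co_2$, $Th$ or $Co_1$, and let $r=23$, $23$, $248$ or $276$, respectively. The least dimension of a mod $2$ acyclic manifold on which $G$ acts non-trivially by homeomorphisms is $r$. The least dimension of such a mod $2$ homology sphere is $r-1$.
\end{main}

The article is arranged as follows. In Section 2, we recall Smith theory and attach a character to an action. In Section 3, we study actions of extensions of $S_6$ in dimension at most four, and in Section 4 we apply the result to $M_{24}$. Main Theorem \ref{main1} is proved in Section 5. In Section 6, we treat the remaining groups of Main Theorem \ref{main2}.

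\section{Preliminary}

\subsection{Smith theory}
Cohomology means sheaf cohomology with coefficients in $\F_2$, and $H_c^*$ denotes cohomology with compact supports. A \emph{cohomology manifold} is a second countable cohomology manifold over $\F_2$ without boundary, in the sense of \cite[\S V.16]{Br}. This class contains the topological manifolds, and it is needed because fixed point sets of continuous actions need not be manifolds. All groups are finite and act by homeomorphisms.

\begin{definition}
An \emph{$\F_2$-Euclidean space} of dimension $n$ is an $n$-dimensional cohomology manifold $X$ with $H_c^*(X)\cong H^*_c(\R^n)$.
\end{definition}

By Poincar\'e duality, a mod $2$ acyclic $n$-manifold without boundary is an $\F_2$-Euclidean space. So is the open cone on a mod $2$ homology $(n-1)$-sphere, and any action on the sphere extends to the cone. It therefore suffices to prove our lower bounds for $\F_2$-Euclidean spaces.

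We use the following classical facts. See \cite[Chapters III--V, XIII]{Bo} and \cite[\S\S II.19, V.16, V.20]{Br}, and also the account of Smith theory in \cite{BV}.

\begin{proposition}\label{facts}
Let $X$ be an $\F_2$-Euclidean space of dimension $n$.
\begin{enumerate}[{\rm (1)}]
\item If $U\subset X$ is open, then $U$ is locally connected and $H^n_c(U)$ has a basis indexed by the components of $U$. A non-empty closed subset of $X$ which is an $n$-dimensional cohomology manifold equals $X$. If $n=0$, then $X$ is a point, and if $n=1$, then $X\cong\R$.
\item {\rm(Smith)} If a $2$-group $H$ acts on $X$, then the fixed point set $X^H$ is an $\F_2$-Euclidean space of dimension at most $n$. In particular, it is non-empty and connected.
\item {\rm(Borel)} If an elementary abelian $2$-group $A$ acts on $X$, then
\[
n-\dim X^A=\sum_{[A:A']=2}(\dim X^{A'}-\dim X^A).
\]
\item {\rm(Transfer)} If a group $O$ of odd order acts on an open subset $U\subset X$, then $H^*_c(U/O)\cong H^*_c(U)^O$.
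\end{enumerate}
\end{proposition}

Let $G$ act on an $\F_2$-Euclidean space $X$. For a $2$-subgroup $H<G$, set
\[
d(H)=d_X(H)=\dim X^H,\qquad \codim_X H=\dim X-d(H).
\]
We write $d(g)$ for $d(\langle g\rangle)$. The function $d$ is invariant under conjugation. If $K<H$ and $d(K)=d(H)$, then $X^K=X^H$.

Let $A<G$ be an elementary abelian $2$-subgroup. The \emph{multiplicity} of a non-trivial character $\lambda:A\to\{\pm1\}$ is
\[
m(\lambda)=d(\ker\lambda)-d(A)\geq0 .
\]
It is constant on the orbits of $N_G(A)$. For $L<A$, Borel's formula for the action of $A/L$ on $X^L$ gives
\begin{equation}\label{mult}
d(L)=d(A)+\sum_{\lambda\neq1,\ \lambda|_L=1}m(\lambda).
\end{equation}
Similarly, let $K\lhd H$ be $2$-subgroups with $H/K\cong\Z_2^2$, and let $H_1,H_2,H_3$ be the intermediate subgroups. Then
\begin{equation}\label{klein}
d(K)+2d(H)=d(H_1)+d(H_2)+d(H_3).
\end{equation}

\subsection{The character of an action}
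For a $2$-element $g\in G$, define
\[
\chi_X(g)=2d(g)-d(g^2).
\]
This number depends only on the conjugacy class of $\langle g\rangle$. The next lemma is an elementary substitute for the representation constructed in \cite{DH}.

\begin{lemma}\label{average}
\begin{enumerate}[{\rm (1)}]
\item For every $2$-subgroup $H<G$, we have $d(H)=|H|^{-1}\sum_{h\in H}\chi_X(h)$.
\item If a $2$-element $g$ normalizes a $2$-subgroup $K$, then
\[
\chi_{X^K}(g)=|K|^{-1}\sum_{k\in K}\chi_X(gk).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $|H|$, the case $H=1$ being clear. If $H=\langle g\rangle\neq1$, then half of its elements are generators and the others form $\langle g^2\rangle$. The average is thus $\frac12\chi_X(g)+\frac12d(g^2)=d(H)$. If $H$ is not cyclic, it has a quotient $H/K\cong\Z_2^2$. The averages of any function over $K$, $H$ and the $H_i$ satisfy the relation \eqref{klein}, so the claim follows by induction.

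(2) If $g\in K$, this is (1). Otherwise, by (1), the number $\chi_{X^K}(g)=2d(K\langle g\rangle)-d(K\langle g^2\rangle)$ is the average of $\chi_X$ over the union of the cosets $g^jK$ with $j$ odd. For odd $j$, the map $x\mapsto x^j$ sends $gK$ bijectively onto $g^jK$ and preserves $\chi_X$. Hence all these cosets have the same average.
\end{proof}

\subsection{Reflections}
An involution $x$ acting on $X$ is a \emph{reflection} if $\codim_X\langle x\rangle=1$. The components of $X\setminus X^x$ are then called its \emph{sides}.

\begin{lemma}\label{sides}
A reflection $x$ has exactly two sides and interchanges them. Let $L$ be a $2$-group acting on $X$ and commuting with $x$. Then $d(L)-d(\langle L,x\rangle)$ equals $1$ if $L$ preserves each side, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
Let $F\subset X$ be a closed $\F_2$-Euclidean subspace of codimension $c\geq1$, and let $n=\dim X$. By the long exact sequence of the pair, $H^*_c(X\setminus F)$ has a basis of two classes, of degrees $n$ and $n-c+1$. Hence $X\setminus F$ is connected if $c\geq2$. If $c=1$, it has two components, and both are $\F_2$-Euclidean spaces.

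Take $F=X^x$. Since $x$ has no fixed point on a side, it preserves neither side, by Proposition \ref{facts} (2). If some element of $L$ interchanges the sides, then $X^L\subset X^x$ and the difference is $0$. Otherwise $L$ has fixed points on both sides, so $X^L\setminus X^{\langle L,x\rangle}$ is non-empty and disconnected. By the first paragraph, the difference is $1$.
\end{proof}

\begin{lemma}\label{monomial}
Let $A$ be a normal elementary abelian $2$-subgroup of $G$. Suppose that all non-trivial characters of $A$ have multiplicity at most $1$, and let $\mathcal{S}$ be the set of those of multiplicity $1$. Let $G_\lambda$ be the stabilizer of $\lambda$ in $G$. Then there are homomorphisms $\varepsilon_\lambda:G_\lambda\to\{\pm1\}$, $\lambda\in\mathcal S$, such that $\varepsilon_\lambda|_A=\lambda$ and
\[
\chi_X(g)=\chi_{X^A}(g)+\sum_{\lambda\in\mathcal S,\ g\in G_\lambda}\varepsilon_\lambda(g)
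\]
for every $2$-element $g\in G$.
\end{lemma}

\begin{proof}
For $\lambda\in\mathcal S$, the group $A/\ker\lambda$ acts on $X^{\ker\lambda}$ by a reflection, which commutes with the action of $G_\lambda$. Let $\varepsilon_\lambda$ be the permutation action of $G_\lambda$ on its two sides. By Lemma \ref{sides}, $\varepsilon_\lambda$ extends $\lambda$.

Fix $g$, and put $f(a)=\chi_X(ga)$ for $a\in A$. Conjugating by elements of $A$ shows that $f$ is constant on the cosets of $[g,A]$. So its Fourier coefficient $\hat f(\lambda)=|A|^{-1}\sum_af(a)\lambda(a)$ vanishes unless $g$ fixes $\lambda$. By Lemma \ref{average} (2), we have $\hat f(1)=\chi_{X^A}(g)$, and
\[
\hat f(\lambda)=\chi_{X^{\ker\lambda}}(g)-\chi_{X^A}(g)
\]
for every non-trivial $\lambda$ fixed by $g$. If $m(\lambda)=0$, then $X^{\ker\lambda}=X^A$ and $\hat f(\lambda)=0$. If $m(\lambda)=1$, then $\hat f(\lambda)=2e(g)-e(g^2)$, where
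\[
e(h)=d(\langle h\rangle\ker\lambda)-d(\langle h\rangle A).
\]
By Lemma \ref{sides}, $e(h)=(1+\varepsilon_\lambda(h))/2$. Hence $\hat f(\lambda)=\varepsilon_\lambda(g)$. The lemma now follows from $f(1)=\sum_\lambda\hat f(\lambda)$.
\end{proof}

\section{Extensions of $S_6$ in dimension at most four}

In this section, $G$ is a group with a normal subgroup $O$ of order $3$ such that $G/O\cong S_6$. Every $2$-subgroup of $S_6$ lifts isomorphically to $G$, and by Sylow's theorem the lift is unique up to conjugation by $O$.

\begin{proposition}\label{S6}
Let $G$ act on an $\F_2$-Euclidean space $Y$ with $\dim Y\leq4$. Then every involution of $G$ whose image lies in $A_6$ acts trivially on $Y$.
\end{proposition}

We suppose that this is false and derive a contradiction. Let $P$ be a lift of $\langle(12),(34),(56)\rangle$. Let $P'$ be a lift of the image of this group under an outer automorphism of $S_6$.

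\begin{lemma}\label{numerics}
After changing the isomorphism $G/O\cong S_6$ if necessary, we have $\dim Y=4$, $d(P)=1$ and $d(P')=0$, and the involutions lifting transpositions are reflections.
\end{lemma}

\begin{proof}
For $j=1,2,3$, let $c_j$ be the codimension of the fixed point set of an involution lifting a product of $j$ disjoint transpositions. Our assumption is that $c_2>0$.

By the Frattini argument, $N_G(P)$ induces all permutations of the three generators of $P$. Hence the characters which are non-trivial on exactly $j$ generators have a common multiplicity $m_j$. By \eqref{mult},
\[
c_1=m_1+2m_2+m_3,\qquad c_2=2m_1+2m_2,\qquad c_3=3m_1+m_3,
\]
and $\codim_YP=3m_1+3m_2+m_3\leq4$. The same formulas hold for the multiplicities $m_j'$ of $P'$, with $c_1$ and $c_3$ interchanged. It follows that $m_1+m_2=m_1'+m_2'=1$ and
\[
c_3-c_1=2(m_1-m_2)=2(m_2'-m_1').
\]
Applying an outer automorphism if necessary, we may assume $m_1=m_2'=1$ and $m_2=m_1'=0$. Then $c_1=1+m_3=m_3'$ and $3+m_3'\leq\dim Y\leq4$. Thus $m_3=0$, $m_3'=c_1=1$ and $\dim Y=4$.
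\end{proof}

The group $S_6$ acts on $\bar Y=Y/O$. Since $O$-orbits have odd size, the fixed point set in $\bar Y$ of a $2$-subgroup of $S_6$ is the image of the fixed point set in $Y$ of any of its lifts. As $Y^{P'}$ is a point,
\begin{equation}\label{onepoint}
S_6\text{ has at most one fixed point on }\bar Y.
\end{equation}
Let $F_{ij}\subset\bar Y$ be the fixed point set of the transposition $(ij)$. We call it a \emph{wall}.

\begin{lemma}\label{walls}
The set $\bar Y\setminus F_{ij}$ has exactly two components, and $(ij)$ interchanges them. If $\{i,j\}\neq\{k,l\}$, then $F_{kl}\not\subset F_{ij}$.
\end{lemma}

\begin{proof}
Let $r$ be an involution lifting $(ij)$, and let $O=\langle\omega\rangle$. If $r$ centralizes $\omega$, then $F_{ij}=Y^r/O$. If $r$ inverts $\omega$, then $F_{ij}\cong Y^r$, because $y,\omega y\in Y^r$ implies $\omega y=r\omega y=\omega^{-1}y$ and so $\omega y=y$. In both cases, transfer gives $H_c^*(F_{ij})\cong H_c^*(\R^3)$, and also $H_c^*(\bar Y)\cong H^*_c(\R^4)$. Hence $H^4_c(\bar Y\setminus F_{ij})$ has dimension $2$.

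Let $U\subset Y$ be the preimage of $\bar Y\setminus F_{ij}$. By Proposition \ref{facts} (1) and (4), $O$ has two orbits on the components of $U$. So $\bar Y\setminus F_{ij}$ has two components. If $(ij)$ preserved one of them, then $r$ would preserve an $O$-orbit of components of $U$, and hence a single component of $U$. This is impossible, since that component lies in one side of the reflection $r$.

Suppose that $F_{kl}\subset F_{ij}$. Some permutation interchanges the pairs $\{i,j\}$ and $\{k,l\}$, so $F_{kl}=F_{ij}$. Since $S_6$ acts primitively on the $15$ pairs, all walls coincide. Then $S_6$ fixes the infinite set $F_{ij}$ pointwise, contrary to \eqref{onepoint}.
\end{proof}

A transposition $(kl)$ with $k,l\geq3$ preserves $F_{12}$ and has a fixed point outside it. It therefore preserves both components of $\bar Y\setminus F_{12}$. Call one of these components $U_{12}$. The sets
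\[
U_{\sigma(1)\sigma(2)}=\sigma U_{12},\qquad\sigma\in S_6,
\]
are then well defined, and $\bar Y=U_{ij}\sqcup F_{ij}\sqcup U_{ji}$. As in the usual theory of reflection groups on manifolds \cite{Da}, one should think of $U_{ij}$ as the set where the $i$-th coordinate is smaller than the $j$-th. The next lemma justifies this.

\begin{lemma}\label{nocycle}
If $i,j,k$ are distinct, then $U_{ij}\cap U_{jk}\cap U_{ki}=\emptyset$.
\end{lemma}

\begin{proof}
It suffices to consider the open set $W=U_{12}\cap U_{23}\cap U_{31}$. Let $y\in U_{12}$ lie in the closure of $W$. Then $y\notin U_{32}\cup U_{13}$. If $y\in F_{23}$, then $y\in(23)U_{12}=U_{13}$. If $y\in F_{13}$, then $y\in(13)U_{12}=U_{32}$. Both are excluded, so $y\in W$. Thus $W$ is open and closed in the connected set $U_{12}$.

Suppose that $W=U_{12}$. Since $W$ is invariant under $(123)$, we get $U_{12}=U_{23}$. Applying $(13)$ gives $U_{32}=U_{21}$. Hence $F_{12}=F_{23}$, contrary to Lemma \ref{walls}. So $W$ is empty.
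\end{proof}

\begin{proof}[Proof of Proposition \ref{S6}]
Let $\gamma=(135)(246)$. By the Frattini argument, $\gamma$ lifts to an element of odd order in $N_G(P)$. This element acts on $Y^P\cong\R$, and a homeomorphism of $\R$ of odd order is the identity. Hence the image of $Y^P$ in $\bar Y$ is an infinite set of points fixed by $(12)$, $(34)$, $(56)$ and $\gamma$.

Let $y$ be one of these points. If $y\in U_{13}$, then applying $\gamma$ gives $y\in U_{13}\cap U_{35}\cap U_{51}$, contrary to Lemma \ref{nocycle}. In the same way, $y\notin U_{31}$. So $y$ is fixed by $(13)$. The elements $(12)$, $(34)$, $(56)$, $(13)$ and $\gamma$ generate $S_6$. Thus $S_6$ has infinitely many fixed points on $\bar Y$, which contradicts \eqref{onepoint}.
\end{proof}

\section{The Mathieu group $M_{24}$}

We recall the following facts about $M_{24}$ and its action on $24$ points (see \cite[Chapters 10 and 11]{CS} and \cite{Atlas}).

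\begin{enumerate}[(a)]
\item The group has two classes of involutions, of cycle shapes $1^82^8$ and $2^{12}$. A non-identity element fixes at most $8$ points.
\item The stabilizer of a sextet is $T\cong2^6{:}3{\cdot}S_6$, of odd index $1771$. The normal subgroup $B\cong2^6$ is the hexacode. It has six orbits on the points and meets both classes of involutions. The orbits of $T$ on the non-trivial characters of $B$ have sizes $18$ and $45$.
\item The stabilizer of a trio has a normal elementary abelian subgroup $B'\cong2^6$, whose orbits are the three octads of the trio.
\end{enumerate}

\begin{theorem}\label{thm:M24}
If $M_{24}$ acts non-trivially on an $\F_2$-Euclidean space $Y$, then $\dim Y\geq23$.
\end{theorem}

\begin{proof}
Suppose that $\dim Y\leq22$. The action is faithful, so some non-trivial character of $B$ has positive multiplicity. By (b) and \eqref{mult}, the $18$ characters in the smaller orbit have multiplicity $1$, and the others have multiplicity $0$. In particular, $\codim_YB=18$ and $\dim Y^B\leq4$.

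The fixed space of $B$ in the permutation module $\R^{24}$ also has codimension $18$, so this module has the same multiplicities as $Y$. By \eqref{mult} and (b), each involution of $M_{24}$ has fixed point sets of equal codimension in $Y$ and in $\R^{24}$. Lemma \ref{average} (1) now gives
\begin{equation}\label{orbits}
\codim_YK=24-\#\{\text{orbits of }K\text{ on the }24\text{ points}\}
\end{equation}
for every elementary abelian $2$-subgroup $K<M_{24}$.

Let $S$ be a Sylow $2$-subgroup of $T$, and let $S_0<S$ be the subgroup of index $2$ which maps into $A_6$. The group $S_0/B$ is dihedral of order $8$, so it is generated by involutions. By Proposition \ref{S6}, applied to $T/B$, it acts trivially on $Y^B$. Hence $\codim_YS_0=18$.

Since $S$ is a Sylow $2$-subgroup of $M_{24}$, we may assume $B'<S$. Let $K=B'\cap S_0$, which has index at most $2$ in $B'$. Let $K_1,K_2,K_3$ be the kernels of $B'$ on the three octads. Each has order $8$, and $K_i\cap K_j=1$ for $i\neq j$ by (a). So any two of them generate $B'$. If $K$ is not transitive on the $i$-th octad, then $KK_i\neq B'$. In that case $K$ is a proper subgroup containing $K_i$, and it has two orbits on the octad. This can happen for at most one $i$. Thus $K$ has at most four orbits, and $\codim_YK\geq20$ by \eqref{orbits}. This contradicts $K<S_0$.
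\end{proof}

\section{The Monster}

\subsection{The centralizer of a $2B$ involution}
Let $\Lambda$ be the Leech lattice, let $z\in\M$ be an involution of class $2B$, and let $C=C_\M(z)$. We use the following facts from \cite{Co}, \cite[Chapters 10 and 29]{CS} and \cite{Atlas}.

\begin{enumerate}[(M1)]
\item The group $C$ has an extraspecial normal subgroup $Q\cong2^{1+24}_+$ with center $\langle z\rangle$. We have $C/Q\cong Co_1$, and $Q/\langle z\rangle\cong\Lambda/2\Lambda$ as $Co_1$-modules. The group $Q$ meets both classes of involutions of $\M$.
\item The group $Co_1$ has three orbits on the non-zero elements of the self-dual module $\Lambda/2\Lambda$. They are called types $2$, $3$ and $4$, and have sizes $98280$, $8386560$ and $8292375$. The stabilizer of an element of type $2$ is the simple group $Co_2$.
\item The stabilizer of an element of type $4$ is $E\rtimes M_{24}$. In suitable coordinates, $M_{24}$ acts by permutations, and $E\cong2^{11}$ is the group of sign changes on Golay codewords, modulo $-1$. The $M_{24}$-module $E$ is irreducible. The involutions of shape $1^82^8$ in $M_{24}$ are conjugate in $Co_1$ to the sign changes on octads.
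\item There are an involution $z'\in Q$ lying over an element of type $4$, and an element $\tau\in\M$ which interchanges $z$ and $z'$ by conjugation.
\item The real representation $V$ of dimension $196883$ restricts to $C$ as $299+98280+98304$. The first summand is $V^Q$, and it is the space of traceless symmetric tensors in $(\R\otimes\Lambda)^{\otimes2}$. The second contains each character of type $2$ of $Q/\langle z\rangle$ once. On the third, $z$ acts as $-1$. A $2A$ involution has trace $4371$ on $V$.
\end{enumerate}

Throughout this section, $\M$ acts non-trivially, and hence faithfully, on an $\F_2$-Euclidean space $X$ with
\[
\dim X<393168=2\cdot196584 .
\]
The space $V$ is one such example. For a $2$-subgroup $H<\M$, we put
\[
\Delta(H)=\dim X^H-\dim V^H .
\]
This function is invariant under conjugation and satisfies \eqref{klein}. We must show that $\Delta(1)\geq0$. Let $Z=\langle z,z'\rangle$. Its three involutions are conjugate, by (M4) and because $z'$ is conjugate to $zz'$ in $Q$.

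\subsection{Comparison with the linear action}

\begin{lemma}\label{type2}
For the action of $Q/\langle z\rangle$ on $X^z$, the characters of type $2$ have multiplicity $1$, and those of types $3$ and $4$ have multiplicity $0$.
\end{lemma}

\begin{proof}
The orbits of types $3$ and $4$ have more than $\dim X$ elements, so their multiplicities vanish. Let $a$ be the multiplicity of type $2$, and let $\nu$ be the number of characters of type $2$ which are non-trivial on $z'$. By \eqref{klein} and \eqref{mult},
\[
\dim X-d(z)=2\bigl(d(z)-d(Z)\bigr)=2\nu a .
\]
Since $z$ acts non-trivially, $a\geq1$. The same formula for $V$ shows that $2\nu=98304$. Hence
\[
\dim X=d(Q)+98280a+98304a\geq196584a,
\]
and so $a=1$.
\end{proof}

\begin{proposition}\label{compare}
Let $H$ be a $2$-subgroup with $z\in H<C$. Then $\Delta(H)=\Delta(HQ)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{monomial} to the group $C/\langle z\rangle$ and its normal subgroup $Q/\langle z\rangle$, acting first on $X^z$ and then on $V^z$. In both cases, $\mathcal S$ is the set of characters of type $2$. For $\lambda\in\mathcal S$, the two homomorphisms $\varepsilon_\lambda$ both extend $\lambda$. Their quotient is therefore a homomorphism $Co_2\to\{\pm1\}$, which is trivial. Thus
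\[
\chi_{X^z}(g)-\chi_{X^Q}(g)=\chi_{V^z}(g)-\chi_{V^Q}(g)
\]
for every $2$-element $g\in C$. Now average over $H$ and use Lemma \ref{average} (1).
\end{proof}

\begin{theorem}\label{thm:inv}
We have $\Delta(1)=\Delta(Q)=\Delta(\langle x\rangle)$ for every involution $x\in\M$. In particular, the fixed point set of $x$ in $X$ has codimension $96256$ if $x$ is in the class $2A$, and $98304$ if $x$ is in the class $2B$.
\end{theorem}

\begin{proof}
By Proposition \ref{compare}, $\Delta(\langle z\rangle)=\Delta(Z)=\Delta(Q)$. Then \eqref{klein} for $Z$ gives $\Delta(1)=\Delta(Q)$. If $x$ is in the class $2A$, we may assume $x\in Q$. Then $x$ is conjugate to $xz$, so
\[
\Delta(1)+2\Delta(\langle x,z\rangle)=\Delta(\langle z\rangle)+2\Delta(\langle x\rangle).
\]
Since $\Delta(\langle x,z\rangle)=\Delta(Q)$, we get $\Delta(\langle x\rangle)=\Delta(Q)$. The codimensions are therefore those in $V$, which are given by (M5).
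\end{proof}

\subsection{Reduction to $M_{24}$}
For a $2$-subgroup $R<Co_1$, let $\tilde R$ be its preimage in $C$, and set $\bar\Delta(R)=\Delta(\tilde R)$. This function is invariant under conjugation in $Co_1$. Let $E\rtimes M_{24}$ be the stabilizer of the image of $z'$ in $\Lambda/2\Lambda$.

\begin{lemma}\label{triality}
For every $2$-subgroup $R<E\rtimes M_{24}$, we have $\bar\Delta(R)=\bar\Delta(RE)$.
\end{lemma}

\begin{proof}
Let $N=C_\M(Z)$. An element of $C$ which sends $z'$ to $zz'$ can be multiplied by an element of $Q$ so that it centralizes $z'$. Hence $NQ/Q=E\rtimes M_{24}$.

Let $Q'=\tau Q\tau^{-1}$. This is a normal subgroup of $C_\M(z')$ with center $\langle z'\rangle$, and it contains $z$. So $A=Q'\cap C$ is a normal subgroup of $N$ of order $2^{24}$. The commutator subgroup of $Q\cap Q'$ lies in $\langle z\rangle\cap\langle z'\rangle=1$, and an abelian subgroup of $Q$ has order at most $2^{13}$. Hence $A\not\subset Q$. Thus $AQ/Q$ is a non-trivial normal $2$-subgroup of $E\rtimes M_{24}$, and $AQ/Q=E$ by (M3).

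Let $H=\tilde R\cap N$. Then $Z<H$ and $HQ=\tilde R$, and $HAQ$ is the preimage of $RE$. Conjugating by $\tau$, we see that Proposition \ref{compare} also holds with $z'$ and $Q'$ in place of $z$ and $Q$. Using both versions and $HAQ'=HQ'$, we obtain
\[
\Delta(HQ)=\Delta(H)=\Delta(HQ')=\Delta(HA)=\Delta(HAQ).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:M}
If $\M$ acts non-trivially on an $\F_2$-Euclidean space $X$, then $\dim X\geq196883$.
\end{theorem}

\begin{proof}
We may assume $\dim X<393168$. The group $M_{24}$ acts on the $\F_2$-Euclidean space $Y=X^{\tilde E}$. By (M3) and (M5), the corresponding space $V^{\tilde E}$ consists of the traceless diagonal tensors. It is the permutation module $\R^{24}$ with the trivial summand removed. By Lemma \ref{triality} and Theorem \ref{thm:inv},
\[
\dim Y=23+\bar\Delta(E)=23+\bar\Delta(1)=23+\Delta(1).
\]

Let $\pi\in M_{24}$ be an involution of shape $1^82^8$. By (M3), it is conjugate in $Co_1$ to an element $\epsilon\in E$. Lemma \ref{triality} gives
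\[
\bar\Delta(E\langle\pi\rangle)=\bar\Delta(\langle\pi\rangle)=\bar\Delta(\langle\epsilon\rangle)=\bar\Delta(E).
\]
So the fixed point set of $\pi$ has the same codimension in $Y$ as in $V^{\tilde E}$, namely $8$. In particular, $M_{24}$ acts non-trivially on $Y$. By Theorem \ref{thm:M24}, $\dim Y\geq23$, that is, $\Delta(1)\geq0$.
\end{proof}

The lower bounds in Main Theorem \ref{main1} (1) and (2) follow from Theorem \ref{thm:M}, applied to the open cone in the case of a sphere. Conversely, $\M$ acts faithfully on $V\oplus\R^k$ and on its unit sphere for every $k\geq0$. Part (3) is contained in Theorem \ref{thm:inv}.

\begin{remark}\label{rem:ghost}
A $2$-subgroup of $M_{24}$ cannot be transitive on $24$ points. It follows that a Sylow $2$-subgroup of $\M$ fixes a non-zero vector of $V$. Hence $H\mapsto\dim V^H-1$ is a non-negative, monotone and conjugation invariant function on the $2$-subgroups of $\M$, and it satisfies Borel's formula. These conditions alone therefore cannot exclude the dimension $196882$. The same number occurs for representations of $\M$ in characteristic $3$ \cite{GS}. In our proof it is excluded by Lemma \ref{nocycle}, which concerns elements of order $3$ and depends on the connectedness of the sides of a wall.
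\end{remark}

\section{Some other sporadic groups}

In this section, we complete the proof of Main Theorem \ref{main2}. Each of the four groups has a faithful real representation of the stated dimension $r$, and the lower bound for $M_{24}$ is Theorem \ref{thm:M24}. For the other three groups, we use the $2$-local subgroups in Table \ref{T} (see \cite{Atlas} and \cite[Chapter 5]{Wi}). The last column lists the sizes of the orbits on the non-trivial linear characters of the indicated normal $2$-subgroup.

\begin{table}[ht]
\caption{Some $2$-local subgroups}\label{T}
\begin{tabular}{|c|c|c|c|}
\hline
Group & $r$ & Subgroup & Orbit sizes\\ \hline
$Co_1$ & $276$ & $2^{11}{:}M_{24}$ & $276,\ 1771$\\
$Th$ & $248$ & $2^{1+8}_+{\cdot}A_9$ & $120,\ 135$\\
$Co_2$ & $23$ & $2^{1+8}_+{:}Sp_6(2)$ & $120,\ 135$\\
$Co_2$ & $23$ & $2^{10}{:}M_{22}{:}2$ & $22,\ 231,\ 770$\\
\hline
\end{tabular}
\end{table}

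In each case, let the group act non-trivially, and hence faithfully, on an $\F_2$-Euclidean space $X$. We write $Q$ for the extraspecial group in the table and $z$ for its central involution.

\subsection{The group $Co_1$}
Some non-trivial character of $2^{11}$ has positive multiplicity. Hence $\dim X\geq276$ by \eqref{mult}.

\subsection{The group $Th$}
The two orbits correspond to the non-singular and the non-zero singular vectors of the quadratic space $Q/\langle z\rangle$. Let $a$ and $b$ be their multiplicities for the action on $X^z$, and let $z'\in Q$ be a non-central involution. Exactly $128$ vectors pair non-trivially with the image of $z'$. Adding this image interchanges the singular and the non-singular ones among them, so there are $64$ in each orbit. Since $Th$ has only one class of involutions, \eqref{klein} and \eqref{mult} give
\[
\dim X-d(z)=2\bigl(d(z)-d(\langle z,z'\rangle)\bigr)=128(a+b).
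\]
Thus $a+b\geq1$. As $d(z)\geq120a+135b$, we get $\dim X\geq248$.

\subsection{The group $Co_2$}
Suppose that $\dim X\leq22$. By Table \ref{T}, all multiplicities of $Q/\langle z\rangle$ on $X^z$ vanish, so $X^Q=X^z$. Choose an elementary abelian subgroup of $Q$ of order $2^5$ which contains $z$. Its $16$ characters which are non-trivial on $z$ are permuted transitively by $Q$. Hence $\codim_X\langle z\rangle$ is a positive multiple of $16$. It follows that $\codim_XQ=16$ and $\dim X^Q\leq6$.

The group $Sp_6(2)$ contains $A_8$, and hence a Frobenius group $2^3{:}7$. The seven non-trivial characters of $2^3$ form a single orbit, so $2^3$ acts trivially on $X^Q$. Since $Sp_6(2)$ is simple, it also acts trivially on $X^Q$. The subgroup $Q{:}Sp_6(2)$ has odd index in $Co_2$. Therefore every $2$-subgroup of $Co_2$ has a fixed point set of codimension at most $16$. On the other hand, the fixed point set of $2^{10}$ has codimension at least $22$ by Table \ref{T}. This contradiction shows that $\dim X\geq23$.

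\renewcommand{\refname}{}
\end{document}
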